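\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\qed}{\hfill $\blacksquare$\medskip}

\title{On $\omega$-categorical non-associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in any $\omega$-categorical ring, associative or not, the sum of all strongly nilpotent ideals is strongly nilpotent.
We deduce that $\omega$-categorical nil alternative rings without $3$-torsion are nilpotent; for associative rings the argument gives a short proof of Cherlin's theorem.
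We then show that an arbitrary $\omega$-categorical ring with NIP has a strongly nilpotent ideal of finite index if and only if the chief factors of its finite subrings have bounded order.
It follows that locally nilpotent $\omega$-categorical rings with NIP are nilpotent, and that $\omega$-categorical alternative and Jordan rings with NIP are nilpotent-by-finite.
\end{abstract}

\section{Introduction}

A structure in a countable language is $\omega$-categorical when its theory has finitely many $n$-types for each $n$. An $\omega$-categorical ring is uniformly locally finite, and a basic problem is to decide when its local properties become global. For associative rings there are two main results, due to Cherlin \cite{Ch} and to Krupi\'nski \cite{Kr} respectively.

\begin{fact}\label{known}
Let $R$ be an $\omega$-categorical associative ring.
\begin{enumerate}
\item[(i)] If $R$ is nil, then it is nilpotent.
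\item[(ii)] If $R$ has NIP, then it is nilpotent-by-finite.
\end{enumerate}
\end{fact}

Dobrowolski and Wagner \cite{DW} extended (ii) to NTP$_2$. Outside the associative world, attention has gone mostly to Lie rings, because of Wilson's conjecture \cite{Wi} that locally nilpotent $\omega$-categorical groups are nilpotent. D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} proved that $\omega$-categorical $n$-Engel Lie algebras of characteristic $p>n$ with NIP are nilpotent. D'Elb\'ee and Traustason \cite{DT} obtained this for $p\geq n$ without NIP. Each of these results concerns one variety of rings, and it is natural to ask whether the identities of the variety matter at all. From now on, rings are not assumed to be associative.

\begin{question}\label{Q1}
Is every locally nilpotent $\omega$-categorical ring nilpotent?
\end{question}

\begin{question}\label{Q2}
Is every $\omega$-categorical ring with NIP nilpotent-by-finite?
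\end{question}

The difficulty is that a composition of multiplications need not be a multiplication. So the associative ring which the multiplications generate need not be definable, and Fact \ref{known} cannot be applied to it. We prove two theorems that assume no identities.

The first one uses only $\omega$-categoricity. It says that the sum of all strongly nilpotent ideals is strongly nilpotent (Theorem \ref{bounded} and Corollary \ref{fitting}). From it we derive Fact \ref{known}(i) for alternative rings without $3$-torsion (Theorem \ref{alternative}). Cherlin's theorem is not used, and it is reproved along the way.

The second one says that an $\omega$-categorical ring with NIP has a strongly nilpotent ideal of finite index exactly when the chief factors of its finite subrings are of bounded order (Theorem \ref{NIP}). This gives a positive answer to Question \ref{Q1} for all rings with NIP (Corollary \ref{locnil}), and to Question \ref{Q2} for alternative and Jordan rings (Corollary \ref{jordan}).

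Both questions remain open in general. In particular, I have not been able to show that the bound on chief factors always holds under NIP, nor to treat $3$-torsion in Theorem \ref{alternative}. The methods need long products, and so they do not decide whether $\omega$-categorical rings with NIP are null-by-finite.

\section{Preliminaries}

A ring is an abelian group with a biadditive product. For $a$ in a ring $R$, the maps $L_a(w)=aw$ and $R_a(w)=wa$ are called multiplications with multiplier $a$. The ring is nilpotent if, for some $n$, all products of at least $n$ elements vanish, however they are bracketed. It is locally nilpotent if its finitely generated subrings are nilpotent, and nilpotent-by-finite if it has a nilpotent ideal of finite index. A chief factor of a finite ring is a quotient $I/J$, where $J\subsetneq I$ are ideals with no ideal strictly between them.

\begin{definition}
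An ideal $I$ of $R$ is strongly nilpotent if, for some $s$, every composition of multiplications of $R$ having at least $s$ multipliers in $I$ is zero.
\end{definition}

A product of at least $2^s$ elements is obtained by applying at least $s$ successive multiplications to one of them. Hence strongly nilpotent ideals are nilpotent.

A ring is alternative if the associator $(x,y,z)=(xy)z-x(yz)$ is alternating. By a Jordan ring we mean a commutative ring without $2$-torsion satisfying $(x^2y)x=x^2(yx)$. In both cases one-generated subrings are associative, so it makes sense to speak of nil rings. We need the following classical results, for which we refer to \cite{ZSSS}.

\begin{fact}\label{classical}
\begin{enumerate}
\item[(i)] (Artin) Two-generated subrings of alternative rings are associative.
\item[(ii)] (Kleinfeld) Let $R$ be an alternative algebra over a field of characteristic different from $3$. If $bRb=0$ for some $b\ne 0$, then $R$ has an ideal $I\neq 0$ with $I^2=0$.
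\item[(iii)] A finite nil alternative or Jordan ring is nilpotent.
\item[(iv)] If $e$ is an idempotent of an alternative or Jordan ring $B$, then $B_0(e)=\{x: ex=xe=0\}$ is a subring. It contains $x-ex-xe+exe$ in the alternative case, and $x-3ex+2e(ex)$ in the Jordan case, for every $x\in B$.
\end{enumerate}
\end{fact}

We work in a monster model of an $\omega$-categorical theory, with imaginary sorts. Definable means definable with parameters. We use freely that a set invariant over a finite set $A$ is $A$-definable, that each sort has only finitely many $A$-definable subsets, and that naming $A$ preserves $\omega$-categoricity. In particular, definable groups have finite exponent, and finitely many definable endomorphisms of a definable abelian group generate a finite ring. All models realize the same types of finite tuples, so the properties of rings considered here do not depend on the model.

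By a \emph{definable action} we mean a definable biadditive map $V\times W\to W$, written $(v,w)\mapsto vw$, where $V$ and $W$ are definable abelian groups. A \emph{word} is a finite, possibly empty, sequence of elements of $V$, which we call its letters. Words act on $W$ by composition. A submodule is a subgroup of $W$ stable under $V$. The action is nilpotent if all sufficiently long words act as zero. The main example is the action of $R\times R$ on a ring $R$ in which $(a,a')$ acts as $L_a+R_{a'}$.

\begin{remark}\label{reduction}
Suppose that an action of $V$ on $W$ and a subgroup $V_0\leq V$ are $\emptyset$-definable. Assume that for every $s$ some word with at least $s$ letters from $V_0$ acts non-trivially. Then there is a non-zero $\emptyset$-definable section $W'$ of the module $W$ such that $W'$ has no proper non-zero $\emptyset$-definable submodule, and $V_0W'\neq 0$.
\end{remark}

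\noindent{\em Proof.} Take a maximal chain of $\emptyset$-definable submodules. It is finite, say of length $s$. If $V_0$ annihilated each of its factors, then every word with $s$ letters from $V_0$ would annihilate $W$. \qed

A theory has NIP if no formula can pick out, as its parameters vary, all subsets of an infinite set. We use NIP only through the Baldwin--Saxl condition \cite{BS}.

\begin{fact}\label{BS}
Assume NIP. For each uniformly definable family of subgroups there is $N$ such that every finite intersection of its members equals the intersection of at most $N$ of these members.
\end{fact}

A definable group is \emph{connected} if it has no proper definable subgroup of finite index. Finite products of connected groups are connected. Suppose that $R$ is an $\omega$-categorical ring with NIP. By Fact \ref{BS}, the images under automorphisms of a definable additive subgroup of finite index intersect in a subgroup of finite index. This intersection is $\emptyset$-definable, and there are finitely many $\emptyset$-definable subgroups. So there is a smallest definable additive subgroup $R^0$ of finite index. It is $\emptyset$-definable and connected. It is also an ideal, since for $r\in R$ the subgroup $\{x\in R^0: rx,xr\in R^0\}$ is definable and of finite index.

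\section{$\boldsymbol{\omega}$-categorical nil rings}

In this section we do not assume NIP. Given a definable action, call $v\in V$ \emph{$c$-bounded} if every word in which $v$ occurs at least $c$ times acts as zero. Call $v$ \emph{bounded} if it is $c$-bounded for some $c$. If $v$ is $c$-bounded and $v'$ is $c'$-bounded, then expanding shows that $v\pm v'$ is $(c+c')$-bounded. Thus the bounded elements form a subgroup.

\begin{theorem}\label{bounded}
For every action definable in an $\omega$-categorical structure there is $s$ such that each word with at least $s$ bounded letters acts as zero.
\end{theorem}

The general plan, to produce infinitely many types from explicit long sums, goes back to Cherlin \cite{Ch}. Here the summands will be second differences of one extremal word.\medskip

\noindent{\em Proof.} We may assume that the action is $\emptyset$-definable. Let $V_0$ be the group of bounded elements. It is $\emptyset$-definable, and one bound works for all its elements because they realize finitely many types.

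Suppose that the theorem fails. We keep $V_0$ and replace $W$ by the section given by Remark \ref{reduction}. Let $c$ be least such that all elements of $V_0$ are $c$-bounded on this new $W$. Then $c\geq 2$. Consider the elements of $W$ annihilated by every word in which some element of $V_0$ occurs at least $c-1$ times. They form a proper $\emptyset$-definable submodule, which must be zero. Therefore:
\begin{enumerate}
\item[$(*)$] for every non-zero $w\in W$ there are $v\in V_0$ and words $\Omega,g$ such that $v$ occurs at least $c-2$ times in $\Omega$, and $\Omega vgw\neq 0$.
\end{enumerate}

Fix $n\geq 2$. We shall find $n$ distinct types in $V\times W^3$. As $n$ is arbitrary, this will be a contradiction.

Consider formal words $P(\bar a)$ made of elements of $V$ and of variables $a_1,\dots,a_{2n}$ ranging over $V_0$. If $P$ acts non-trivially for some values of the variables, then it has at most $2n(c-1)$ occurrences of variables. Among all such $P$ (the empty word is one of them), take one with as many occurrences of variables as possible. Choose $h\in W$ and $\bar a^0\in V_0^{2n}$ with $P(\bar a^0)h\neq0$, and put $z(\bar a)=P(\bar a)h$. By maximality,
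\begin{equation*}\tag{$**$}
a_l\,g\,z(\bar a)=0\quad\mbox{for all $\bar a\in V_0^{2n}$, all $l$, and all words $g$.}
\end{equation*}
Multiplying $P$ on the left by a word preserves $(**)$. So, by $(*)$, we may assume that $\Omega'x_0z(\bar a^0)\ne0$, where $x_0\in V_0$ occurs at least $c-2$ times in $\Omega'$. Applying $(*)$ again, we get
$$\zeta:=\Omega\, t_0\,g\,\Omega'\,x_0\,z(\bar a^0)\neq0,$$
where $t_0\in V_0$ occurs at least $c-2$ times in $\Omega$.

Write $\bar a^0=(x_1,\dots,x_n,t_1,\dots,t_n)$. For $0\leq i,j\leq n$, let $z^{ij}$ be the value of $z$ at the tuple obtained from $\bar a^0$ by changing $x_i$ to $x_i+x_0$ if $i>0$, and $t_j$ to $t_j+t_0$ if $j>0$. By expanding $P$, we see that $z^{ij}-z^{0j}$ is a sum of images of $h$ under words containing $x_0$. Likewise, $z^{ij}-z^{i0}$ is a sum of images of $h$ under words containing $t_0$. For $1\leq i,j\leq n$ put
$$z_{ij}=z^{ij}-z^{i0}-z^{0j}+z^{00},\qquad p_i=z^{i0}-z^{00},\qquad u_j=-x_0(z^{0j}-z^{00}).$$

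Let $K$ be the group of elements of $W$ annihilated by all words in which $x_0$ occurs at least $c-2$ times. It is definable over $x_0$, and it contains the image of every word in which $x_0$ occurs twice. We write $\equiv$ for congruence modulo $K$. Finally, put $G_l=\Omega\,t_l\,g\,\Omega'$ for $0\leq l\leq n$. Each $G_l$ annihilates $K$, because $\Omega'$ does.\\

\noindent{\bf Claim 1} For $1\leq i,j,l\leq n$ and every $y\in V$,
$$x_lz_{ij}\equiv\delta_{li}u_j,\qquad G_l\,y\,z_{ij}=-\delta_{lj}\,G_0\,y\,p_i,\qquad G_lu_j=\delta_{lj}\zeta .$$

\noindent{\em Proof of Claim 1.} Let $0\leq k\leq n$. By $(**)$, we have $x_lz^{0k}=0$, and also $x_lz^{ik}=0$ when $l\neq i$. Moreover $(x_i+x_0)z^{ik}=0$, so
$$x_iz^{ik}=-x_0z^{ik}\equiv -x_0z^{0k}.$$
Taking $k=j$ and $k=0$ gives the first formula.

Again by $(**)$, we have $G_lyz^{k0}=0$, and also $G_lyz^{kj}=0$ when $l\neq j$. Moreover $(G_j+G_0)yz^{kj}=0$. The letter $t_0$ occurs at least $c-1$ times in $G_0$ and is $c$-bounded, so $G_0y(z^{kj}-z^{k0})=0$. Altogether,
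$$G_l\,y\,(z^{kj}-z^{k0})=-\delta_{lj}\,G_0\,y\,z^{k0}.$$
Subtracting the case $k=0$ from the case $k=i$ gives the second formula. The case $k=0$, $y=x_0$ gives the third. \qed

Now put
$$w=\sum_{i=1}^n z_{ii},\qquad w'=\sum_{i=1}^{n-1}z_{i,i+1}.$$
By Claim 1, for $1\leq l<n$ and all $y\in V$,
\begin{equation*}\tag{$***$}
x_lw\equiv u_l,\quad x_lw'\equiv u_{l+1},\quad G_1\,y\,w'=0,\quad G_{l+1}\,y\,w'=G_l\,y\,w.
\end{equation*}
Define $E_0=W$ and
$$E_{s+1}=\{yw': y\in V,\ yw\in E_s\}+K.$$
This is a decreasing sequence of subgroups containing $K$, all definable over $x_0,w,w'$.\\

\noindent{\bf Claim 2} $u_s\in E_{s-1}\setminus E_s$ for $1\leq s\leq n$.\\

\noindent{\em Proof of Claim 2.} The first two formulas in $(***)$ give $u_s\in E_{s-1}$ by induction. The last two show, again by induction, that $G_1,\dots,G_s$ annihilate $E_s$. On the other hand, $G_su_s=\zeta\neq0$. \qed

By Claim 2, the tuples $(x_0,w,w',u_s)$, $1\leq s\leq n$, have pairwise distinct types. \qed

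\begin{corollary}\label{fitting}
In an $\omega$-categorical ring, the sum of all strongly nilpotent ideals is strongly nilpotent.
\end{corollary}

\noindent{\em Proof.} Consider the action of $R\times R$ on $R$. If $a$ lies in a strongly nilpotent ideal, then $(a,0)$ and $(0,a)$ are bounded. So the same holds for sums of such elements, and Theorem \ref{bounded} applies. \qed

A nilpotent ideal of a quotient need not lift to a nilpotent ideal, and in alternative rings solvability does not imply nilpotency. For this reason the next proof uses Theorem \ref{bounded} itself, and uses it twice.

\begin{theorem}\label{alternative}
Every $\omega$-categorical nil alternative ring $R$ without $3$-torsion is nilpotent.
\end{theorem}

\noindent{\em Proof.} Let $W$ be a factor of a maximal chain of $\emptyset$-definable ideals of $R$. It is enough to show that $RW=WR=0$. By minimality, $pW=0$ for a prime $p$, and $p\neq3$.

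We use two standard consequences of the alternation of the associator. First, $\{r: rW=Wr=0\}$ is an ideal; let $\bar R$ be the quotient of $R$ by it. Second, if $I$ is an ideal of $\bar R$ and $W'$ is a sub-bimodule of $W$, then $IW'+W'I$ is a sub-bimodule. Suppose that $\bar R\neq 0$. It is an $\F_p$-algebra, and it is nil of some bounded index $n\geq2$, which we take minimal.\\

\noindent{\bf Claim 1} $\bar R$ has a definable ideal $I\neq0$ with $I^2=0$.\\

\noindent{\em Proof of Claim 1.} Take $x$ with $b:=x^{n-1}\neq0$. We check that $byb=0$ for all $y$; for associative rings this is \cite[II, Lemma 6]{Ch}. By Fact \ref{classical}(i) we may compute associatively. Since $xb=0$,
$$0=(x+by)^n=\sum_{j=1}^n(by)^jx^{n-j}=byb+byb\cdot r$$
for some $r$ in the subring generated by $x$ and $y$. As $r$ is nilpotent, $byb=0$. Fact \ref{classical}(ii) now yields a non-zero ideal of square zero. We may take it to be generated by one element, and then it is definable. \qed

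\noindent{\bf Claim 2} The action of $I\times I$ on $W$ is nilpotent.\\

\noindent{\em Proof of Claim 2.} Let $a,b\in I$, so that $ab=ba=0$. From $(a,b,w)=(w,a,b)=-(a,w,b)$ we get, on $W$,
$$-L_aL_b=R_bR_a=L_aR_b-R_bL_a .$$
These expressions vanish for $a=b$. Hence $L_a$ and $R_a$ commute and have square zero, and
$$L_aL_b=-L_bL_a,\qquad R_aR_b=-R_bR_a,$$
$$L_aR_b=R_bL_a+L_bL_a,\qquad R_aL_b=L_bR_a+L_bL_a.$$
Consider a composition of multiplications by elements of $I$ in which the multiplier $a$ occurs three times. The above rules move these three factors to the right. The result is a sum of terms each ending with a product of three operators from $\{L_a,R_a\}$, and such a product is zero. So $(a,0)$ and $(0,a)$ are bounded for the action of $I\times I$, and Theorem \ref{bounded} applies. \qed

Put $W_0=W$ and $W_{j+1}=IW_j+W_jI$. These are sub-bimodules, they reach $0$ by Claim 2, and $I$ annihilates the factors $W_j/W_{j+1}$. Hence, for $a\in I$, the elements $(a,0)$ and $(0,a)$ are bounded for the action of the whole of $\bar R\times\bar R$ on $W$.

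Let $J$ be the sum of the images of $I$ under all automorphisms of the monster model. It is a $\emptyset$-definable ideal of $\bar R$, and $J\times J$ consists of bounded elements. By Theorem \ref{bounded}, $J\times J$ acts nilpotently on $W$. So $JW+WJ$ is a proper $\emptyset$-definable sub-bimodule, and therefore it is zero. By the definition of $\bar R$ this means that $J=0$, contradicting Claim 1. \qed

The assumption on torsion was used only to apply Kleinfeld's theorem. In an associative ring, an element $b$ with $b^2=0$ and $b\bar Rb=0$ already generates an ideal of square zero. So the proof also gives Fact \ref{known}(i) in all characteristics.

\section{$\boldsymbol{\omega}$-categorical rings with NIP}

In this section we characterize the $\omega$-categorical rings with NIP that have a strongly nilpotent ideal of finite index. We begin by showing that a connected group behaves like an irreducible variety with respect to polynomial maps.

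For a map $f$ between abelian groups, let $\Delta_yf(v)=f(v+y)-f(v)$. The map $f$ is \emph{polynomial} if all its iterated differences of some order vanish. Maps built from homomorphisms and constants by sums and biadditive operations are polynomial. A non-zero polynomial map has a degree $d\geq 0$, and then $\Delta_{y_1}\cdots\Delta_{y_d}f(v)$ does not depend on $v$ and is a non-zero multi-additive function of $y_1,\dots,y_d$.

\begin{lemma}\label{irreducible}
Let $V$ be a connected abelian group definable in an $\omega$-categorical structure. Let $f_1,\dots,f_k$ be definable polynomial maps from $V$ to definable abelian groups, none of them identically zero. Then there is $v\in V$ with $f_i(v)\neq0$ for all $i$.
\end{lemma}

\noindent{\em Proof.} We may assume that everything is $\emptyset$-definable. Choose $x_1,x_2,\ldots\in V$ so that
$$x_j\notin H+\langle x_1,\dots,x_{j-1}\rangle$$
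for every proper subgroup $H$ of $V$ definable over $x_1,\dots,x_{j-1}$. (Such sequences are close to the subgroup-generic sequences of \cite{DW}.) At each step we must avoid finitely many cosets of subgroups of infinite index, and by Neumann's lemma \cite{Ne} these do not cover $V$.

Suppose that the zero sets of the $f_i$ cover $V$. Color each finite set $S$ of indices by some $i$ with $f_i(\sum_{j\in S}x_j)=0$. Let $D$ be the largest degree of the $f_i$. By the multidimensional Hales--Jewett theorem for a two-letter alphabet, there are $i$, an element $v$, and sums $y_1,\dots,y_D$ of the $x_j$ over disjoint non-empty sets of indices, such that
$$f_i\Big(v+\sum_{s\in S}y_s\Big)=0\quad\mbox{for all }S\subseteq\{1,\dots,D\}.$$
Let $j(s)$ be the largest index used in $y_s$, and arrange that $j(1)<\dots<j(D)$. Let $d$ be the degree of $f_i$; then $d>0$, since $f_i$ has a zero. Let $F$ be the $d$-th difference of $f_i$. The last display gives $F(y_1,\dots,y_d)=0$.

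On the other hand, we show by induction on $s\leq d$ that the function $F(y_1,\dots,y_s,\cdot)$ of the remaining variables is not identically zero. If this holds for $s-1$, then the elements $y$ for which $F(y_1,\dots,y_{s-1},y,\cdot)$ is identically zero form a proper subgroup. It is definable over $x_1,\dots,x_{j(s)-1}$, so it does not contain $y_s$. For $s=d$ we obtain a contradiction. \qed

The Baldwin--Saxl condition is usually violated by exhibiting elements annihilated by all but one of a given list of multipliers; compare \cite{Kr} and \cite{DDT}. Lemma \ref{irreducible} lets us obtain such a list from a single polynomial identity.

\begin{proposition}\label{operators}
Consider an action of a connected group $V$ on $W$, definable in an $\omega$-categorical structure with NIP. Suppose that there is $m$ such that, for every finite $A\subseteq V$, every simple section of $W$ regarded as a module for the operators from $A$ has at most $m$ elements. Then the action is nilpotent.
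\end{proposition}

\noindent{\em Proof.} Suppose not. After naming parameters, apply Remark \ref{reduction} with $V_0=V$, and replace $W$ by the resulting section. Then $pW=0$ for a prime $p$. The $\emptyset$-definable submodule $\{w:Vw=0\}$ is proper, so
\begin{equation*}\tag{$*$}
Vw\neq0\quad\mbox{for every non-zero }w\in W.
\end{equation*}
Let $N$ be given by Fact \ref{BS} for the kernels in $W$ of the elements of $V$, and let $n=N+m$. Say that a non-commutative polynomial in $\F_p\langle X_1,\dots,X_n\rangle$ is an \emph{identity} if it acts as zero on $W$ under every substitution of elements of $V$ for the variables. The identities form an ideal, invariant under linear changes of variables.\\

\noindent{\bf Claim} There is a polynomial $z$ which is not an identity, but such that $X_1z,\dots,X_Nz$ are identities.\\

\noindent{\em Proof of Claim.} Let $\cal A$ be the quotient of the free algebra with unit by the identities. Each tuple from $V^n$ generates a finite ring of operators, and there are finitely many types of such tuples. So $\cal A$ is finite, and it is non-zero. Let $S$ be a minimal left ideal of $\cal A$, and let $0\neq z\in S$. Take $\bar a\in V^n$ and $w\in W$ with $z(\bar a)w\neq0$. The map $f\mapsto f(\bar a)w$ embeds $S$ into $W$ as a simple module for the operators $\bar a$. Thus $|S|\leq m$.

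It follows that the linear forms $\ell$ in $X_1,\dots,X_n$ with $\ell z=0$ in $\cal A$ form a space of dimension at least $n-m=N$. A linear change of variables completes the proof. \qed

Fix $w\in W$ such that $z(\bar a)w\neq0$ for some $\bar a$. For $\bar b=(b_0,\dots,b_N)\in V^{N+1}$, $\bar c\in V^m$ and $0\leq i\leq N$, put
$$w_i(\bar b,\bar c)=z(b_0,\dots,b_{i-1},b_{i+1},\dots,b_N,\bar c)\,w,\qquad f_i(\bar b,\bar c)=b_i\,w_i(\bar b,\bar c).$$
Since $w_i$ does not involve $b_i$, condition $(*)$ shows that the polynomial map $f_i$ is not identically zero. Apply Lemma \ref{irreducible} to $V^{n+1}$ to get $\bar b,\bar c$ at which no $f_i$ vanishes. At this point $b_iw_i\neq0$ for all $i$, whereas $b_jw_i=0$ for $j\neq i$ by the Claim. So the intersection of the kernels of $b_0,\dots,b_N$ is not the intersection of $N$ of them. This contradicts the choice of $N$. \qed

\begin{theorem}\label{NIP}
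For an $\omega$-categorical ring $R$ with NIP, the following are equivalent.
\begin{enumerate}
\item[(i)] The chief factors of the finite subrings of $R$ have bounded order.
\item[(ii)] $R^0$ is strongly nilpotent.
\item[(iii)] $R$ has a strongly nilpotent ideal of finite index.
\end{enumerate}
\end{theorem}

\noindent{\em Proof.} (i)$\Rightarrow$(ii). Fix a set $C$ of representatives for $R/R^0$. Let $M$ be the ring of endomorphisms of $(R,+)$ generated by the identity map and the multiplications by elements of $C$. It is finite. The connected group $V=(R^0\times R^0)^M$ acts definably on $R$, the element $(a_g,a_g')_{g\in M}$ acting as
$$\sum_{g\in M}(L_{a_g}+R_{a'_g})\,g.$$

We check the hypothesis of Proposition \ref{operators}. Let $A\subseteq V$ be finite. A simple section of $R$ for the operators from $A$ is a quotient of the $A$-submodule generated by one element $w$. This submodule lies in the finite subring $B$ generated by $w$, $C$ and the coordinates of the elements of $A$. Ideals of $B$ are $A$-submodules. By the Jordan--H\"older theorem, our section is therefore no larger than some chief factor of $B$.

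So there is $s$ such that all words of length $s$ act as zero. Take a composition of multiplications of $R$ with at least $s$ multipliers in $R^0$. Write each of the other multipliers as an element of $C+R^0$, and expand. Every resulting term has the form $g_0\lambda_1g_1\cdots\lambda_tg_t$, where $t\geq s$, the $g_j$ are in $M$, and the $\lambda_j$ are multiplications by elements of $R^0$. Each $\lambda_jg_j$ is the action of an element of $V$, so the term is zero.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $I$ be a strongly nilpotent ideal of index $k$, and let $S$ be a chief factor of a finite subring $B$. Then $S$ is a simple module over the ring generated by the identity map and the multiplications of $B$. The multiplications by elements of $B\cap I$ generate a nilpotent ideal of this ring, so they annihilate $S$. Take representatives for $B/(B\cap I)$ and a lift of a non-zero element of $S$. The subring generated by these at most $k+1$ elements contains a lift of every element of $S$. By uniform local finiteness, this bounds $|S|$. \qed

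\begin{corollary}\label{locnil}
Every locally nilpotent $\omega$-categorical ring with NIP is nilpotent.
\end{corollary}

\noindent{\em Proof.} Chief factors of finite nilpotent rings have prime order, and $R$ has finite exponent. So $R^0$ is strongly nilpotent by Theorem \ref{NIP}; let $s$ witness this. Let $C$ be a set of representatives for $R/R^0$. The subrings generated by $C$ and one more element are nilpotent and of bounded size. Hence there is $t$ such that every composition of $t$ multiplications by elements of $C$ is zero on $R$.

Take a composition of $st$ multiplications and expand it using $R=C+R^0$. Each term has either at least $s$ multipliers from $R^0$, or $t$ consecutive multipliers from $C$. In both cases it vanishes. \qed

For alternative and Jordan rings no hypothesis on finite subrings is needed.

\begin{corollary}\label{jordan}
Every $\omega$-categorical alternative or Jordan ring with NIP is nilpotent-by-finite.
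\end{corollary}

\noindent{\em Proof.} By Fact \ref{classical}(iii) and Corollary \ref{locnil}, it suffices to show that $R^0$ is nil. Suppose it is not. Each element generates a finite associative ring, so some power of it is idempotent. Hence $R^0$ contains a non-zero idempotent, and some $\F_p$ is a quotient of a subring of $R^0$.

Fix $n$. Non-associative polynomials in $n$ variables, with integer coefficients and no constant term, induce only finitely many functions on $(R^0)^n$. By Lemma \ref{irreducible}, there is $\bar a\in(R^0)^n$ at which none of the non-zero ones vanishes. In other words, every relation satisfied by $\bar a$ is an identity of $R^0$, and hence of the ring $\F_p^n$. So the finite subring $B$ generated by $\bar a$ has a homomorphism onto $\F_p^n$, sending $a_i$ to the $i$-th unit vector $\varepsilon_i$.

We claim that a finite alternative or Jordan ring $B$ which maps onto $\F_p^n$ has $n$ non-zero orthogonal idempotents. Indeed, some power $e_1$ of a lift of $\varepsilon_1$ is idempotent and still lifts $\varepsilon_1$. By Fact \ref{classical}(iv), the subring $B_0(e_1)$ maps onto the span of $\varepsilon_2,\dots,\varepsilon_n$. So the claim follows by induction.

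Thus, for every $n$, there are $e_1,\dots,e_n\in R$ with $e_ie_j\neq0$ exactly when $i=j$. This contradicts Fact \ref{BS} for annihilators. \qed

Unlike Fact \ref{known}(ii), the last corollary does not extend to NTP$_2$. Let $p$ be odd, and let $E$ be an infinite-dimensional $\F_p$-space with a non-degenerate symmetric bilinear form. The Jordan ring $\F_p\oplus E$, with product
$$(\alpha,u)(\beta,v)=(\alpha\beta+\langle u,v\rangle,\ \alpha v+\beta u),$$
is $\omega$-categorical and supersimple. It is an infinite simple ring with unit, so it is not nilpotent-by-finite.

By Theorem \ref{NIP}, Question \ref{Q2} would be settled by a positive answer to the following.

\begin{question}
Do the chief factors of the finite subrings of an $\omega$-categorical ring with NIP always have bounded order?
\end{question}

\end{document}
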